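# Restoration of Isotropy and Dimensional Crossover in Anisotropic Ising, XY Magnetic and Percolation Systems: Rigorous Global Phase Diagrams of Hierarchical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global phase diagrams are proved for anisotropic hierarchical models. For Ising magnets and percolation, one inequality on the imbedding graphs forces the whole critical surface onto the isotropic fixed point, and fully anisotropic lattices obeying it are constructed in every dimension. For XY magnets, on two-coupling lattices in every $d\ge3$ and on a fully anisotropic $d=3$ lattice, the infinite-dimensional recursion is shown to have a unique critical fixed potential, which attracts the whole critical surface and has one relevant direction. Universality of the correlation-length exponent and exact crossover laws follow.

## I. Introduction

In a layered or chain-like material, a small coupling can change the critical behavior completely, so the phase diagram has to be understood at all ratios of the couplings. Erbaş, Tuncer, Yücesoy, and Berker [1] approached this problem with anisotropic hierarchical lattices [2], on which recursions of Migdal-Kadanoff type [3] are exact. Iterating the recursions numerically in $d\le3$, they found that anisotropic critical points flow to isotropy, and that XY critical points in $d=3$ flow to a single potential.

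Similar flows have been computed for Potts cells [5], and isotropy is known to be restored on various fractals [6]. For aperiodic couplings there is a local stability criterion [7]. Rigorous results with a single coupling cover the Ising model [8] and percolation [9,10]. In particular, Ref. [9] proves uniqueness of the threshold and the correlation-length law for general imbedding graphs. For XY-type Migdal-Kadanoff recursions, flow to disorder is proved up to the lower critical dimension [11]. Ratios of Fourier coefficients, which we also use, control a different, Dyson-type recursion in Ref. [12]. We know of no previous proof of global convergence on these anisotropic lattices, or of uniqueness of the XY fixed potential even in the isotropic case.

Here we prove both, at arbitrary anisotropy and beyond $d=3$ (Theorems 1 and 2). We also show that the two construction requirements of Ref. [1] do not by themselves ensure universality, and we derive the correlation-length and crossover laws (Theorems 3 and 4). All results concern hierarchical lattices, not the cubic lattice. Decimal constants are rounded evaluations of displayed formulas. We write $X\asymp Y$ when $X/Y$ stays between two positive constants.

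## II. Anisotropic Hierarchical Lattices

At each construction step, a bond of type $u$ is replaced by a graph $G_u$ made of $n$ parallel strings of $b\ge2$ bonds. Every string of $G_u$ contains a $u$ bond, and at least one contains only $u$ bonds. With a variable $\tau_v$ on each bond of type $v$, the graph is encoded by

$$S_u(\tau)=\sum_{\text{strings of }G_u}\ \prod_{\text{bonds}}\tau_v .\tag{1}$$

The dimension is given by $n=b^{d-1}$. Switching off a coupling deletes the strings containing it. Reference [1] requires that this give the correct lower dimension, and that equal couplings give an isotropic lattice. We add a third requirement, and call a lattice *balanced* if, for positive $\tau$,

$$\tau_u\le\tau_w\quad\Longrightarrow\quad 1\le \frac{S_w(\tau)}{S_u(\tau)}\le\frac{\tau_w}{\tau_u}.\tag{2}$$

By continuity, the lattice left after switching off couplings is again balanced. Three families meet all three requirements.

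*Two couplings.* Let type $u=1,2$ represent $d_u$ directions. Take $b=2$, $d=d_1+d_2$, $n_{uu}=2^{d_u-1}$, and $n_{uv}=n-n_{uu}$ for $v\ne u$, with

$$S_1=\tau_1(n_{11}\tau_1+n_{12}\tau_2),\qquad S_2=\tau_2(n_{21}\tau_1+n_{22}\tau_2).$$

We call this lattice $L_{d_1d_2}$. It is balanced because

$$S_1-S_2=(\tau_1-\tau_2)(n_{11}\tau_1+n_{22}\tau_2),\qquad \frac{S_2}{\tau_2}-\frac{S_1}{\tau_1}=(\tau_1-\tau_2)(n-n_{11}-n_{22}).\tag{3}$$

The lattice $L_{21}$ is the uniaxial $d=3$ lattice based on Ref. [1] and written out in Eq. (8) of Ref. [4]. We make no claim about the other graphs drawn in Ref. [1].

*Full anisotropy in $d=3$.* Take $b=3$, write $x,y,z$ for the three variables, and let $S_x=x^3+2x(y+z)^2$, with its permutations. This lattice, $F_3$, is balanced because

$$S_x-S_y=(x-y)(x^2-xy+y^2+2z^2),\qquad \frac{S_y}{y}-\frac{S_x}{x}=(x-y)(x+y+4z).\tag{4}$$

*Full anisotropy in any $d$.* Let $b-1$ be a positive multiple of $1,2,\dots,d$, and set

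$$S_u=\tau_u\sum_{\emptyset\ne T\subseteq\{1,\dots,d\}}N_{|T|}\prod_{v\in T}\tau_v^{(b-1)/|T|},\qquad N_j=\frac{(b-1)^j-(-1)^j}{b}.$$

The $N_j$ are nonnegative integers. With $k$ couplings switched on, $\sum_j\binom kjN_j=b^{k-1}$ strings survive, as required. Condition (2) holds with equality on the right.

As in Ref. [1], phases are identified by their sinks. A point is *disordered* if it renormalizes to zero coupling, *ordered* if it renormalizes to infinite coupling, and *critical* otherwise. Primes denote renormalized quantities, and $m$ counts iterations.

## III. Anisotropic Ising Magnets

We work with the Potts Hamiltonian

$$-\beta H=\sum_uK_u\sum_{\langle ij\rangle_u}\delta_{s_is_j},\qquad s_i=1,\dots,q,$$

continued to real $q>0$. The Ising magnet is $q=2$, with $K_u$ twice the usual coupling. Couplings add in parallel, and the transmissivities $t=(e^K-1)/(e^K+q-1)$ multiply in series. Inverting,

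$$K=g(t)=\sum_{k\ge1}a_kt^k,\qquad a_k=\frac{1-(1-q)^k}{k}.$$

For $0<q\le2$ all $a_k\ge0$, and $a_1,a_3>0$. With $t^k$ denoting componentwise powers, the recursion is

$$K_u'=\sum_{k\ge1}a_kS_u(t^k).\tag{5}$$

**Theorem 1.** *Let $0<q\le2$, and take positive couplings on a balanced lattice with $n\ge2$. Every critical trajectory converges to one isotropic fixed point $K^*$. Each ray from the origin contains exactly one critical point. The Jacobian at $K^*$ has a simple eigenvalue $\lambda_T\in(1,b)$, and its other eigenvalues have modulus at most $\lambda_T/b$.*

*Proof.* At isotropy, $K'=n\,g(t^b)$. Put $\ell=-\ln t$ and let $\pi_t(k)=a_kt^k/g(t)$, a probability distribution on $k$. Then

$$E(\ell)\equiv-\frac{d\ln K}{d\ln\ell}=\frac{\ell}{1-e^{-\ell}}\cdot\frac{1-e^{-K}}{K}=\ell\sum_kk\,\pi_t(k).$$

The first form shows that $E$ increases strictly with $\ell$, and the second that $E/\ell$ decreases strictly. Hence $K'/K$ increases strictly with $K$, from $0$ to $n$. There is therefore one finite positive fixed point, and $\lambda_T=E(b\ell^*)/E(\ell^*)\in(1,b)$.

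Now let $t_u<t_w$, and put $P_u=S_u/\tau_u$. By (2) and (5), $K_u'\le K_w'$ and

$$\frac{K_u'}{K_u}=\sum_k\pi_{t_u}(k)P_u(t^k)\ge\sum_k\pi_{t_u}(k)P_w(t^k)>\sum_k\pi_{t_w}(k)P_w(t^k)=\frac{K_w'}{K_w}.$$

The strict inequality holds because $P_w(t^k)$ decreases with $k$, while $\pi_{t_w}/\pi_{t_u}$ increases. Equal couplings stay equal. Thus the ratio $\max K_u/\min K_u$ decreases strictly unless it equals one.

The recursion is monotone, so $\min K_u>K^*$ implies order and $\max K_u<K^*$ implies disorder. Both phases are therefore open, and a critical trajectory has $\min K_u\le K^*\le\max K_u$ at every step. Its ratio is bounded, so it stays in a compact set of positive couplings. The ratio is constant on the invariant set of limit points, and hence equals one there. The trajectory converges to $K^*$.

At isotropy all $nb$ bonds of a graph are equivalent. The Jacobian is thus $\lambda_T\Pi$, where $\Pi_{uv}$ is the fraction of $v$ bonds in $G_u$; this factorization also underlies Ref. [7]. To first order, (2) says that $b\Pi$ does not increase the spread between the largest and smallest components of a vector. This gives the eigenvalue bound.

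Every ray meets both open phases, so it contains a critical point. Two such points would have strictly ordered trajectories converging to $K^*$. Near $K^*$ the Jacobian is nonnegative with row sums close to $\lambda_T$, so their smallest difference would grow geometrically, which is impossible. ∎

Neither hypothesis can simply be dropped. The $b=3$ lattice $S_x=x^3+2x^2y$, $S_y=y^3+2y^2x$ meets both requirements of Ref. [1], but is not balanced. Its Ising fixed point has $t^*=(\sqrt5-1)/2$ and $\lambda_T=9t^{*2}/(1+t^{*2}+t^{*4})=9/4$. The second eigenvalue of $\Pi$ is $5/9$, so anisotropy has eigenvalue $5/4$. The fixed point repels in all directions and $K_x>K_y$ is preserved, so no anisotropic trajectory converges to it.

On the balanced lattice $L_{11}$, for any $q$,

$$q=\frac{(1-t^*)^2(1+t^*)}{t^{*3}},\qquad\lambda_T=\frac4{(1+t^*)^2}.\tag{6}$$

The anisotropy eigenvalue $\lambda_T/2$ exceeds one when $q>4+2\sqrt2$, the threshold familiar from random and aperiodic couplings [7,13].

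## IV. Anisotropic XY Magnets

For planar spins,

$$-\beta H=\sum_uJ_u\sum_{\langle ij\rangle_u}\cos(\theta_i-\theta_j).$$

Renormalization produces general even weights $f(\theta)=e^{V(\theta)}$. We describe a weight by its Fourier coefficients $c(s)$, normalized by $c(0)=1$. The transmissivity is $t=c(1)=\langle\cos\theta\rangle$. Weights multiply in parallel, and Fourier coefficients multiply in series.

Let $\mathcal P$ be the class of smooth positive weights that are uniform limits of products $C\prod_j(1+\gamma_j\cos\theta)$, with $0\le\gamma_j\le1$. It contains the cosine weight and, by the Jacobi triple product, the Villain weight.

Such finite products are exactly the even Laurent polynomials in $e^{i\theta}$, positive at $\theta=0$, whose zeros are all negative. By Maló's theorem [14], if two polynomials have only real nonpositive zeros, so does their coefficientwise product. Hence $\mathcal P$ is closed under both series and parallel combination. Its members have three properties.

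- **(P1)** The sequence $c(s)$ is nonnegative and log-concave, by Newton's inequalities. Thus $c(j+k)\le c(j)c(k)$ for $j,k\ge0$.
- **(P2)** $V$ is a nondecreasing concave function of $\cos\theta$.
- **(P3)** Adding a bond in parallel does not lower $t$. This follows from (P2) and Chebyshev's inequality for monotone functions.

Put $t_-=n^{-1/(b-1)}$. Let $t_+=1.052/n$ on $L_{d_1d_2}$ and $t_+=0.35$ on $F_3$.

**Theorem 2.** *Take nonconstant weights in $\mathcal P$ on $L_{d_1d_2}$ with $d\ge3$, or on $F_3$.*

1. *Every critical trajectory converges in $\ell^1$ to one isotropic fixed point $c^*$, which depends only on $b$ and $n$. It has $t_-\le t^*\le t_+$ and is not of Villain form.*
2. *The linearization at $c^*$ has a simple eigenvalue $\lambda_T>1$. The rest of its spectrum lies strictly inside the unit circle.*
3. *For cosine weights, each ray of positive couplings contains exactly one critical point.*

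*On $L_{11}$, or whenever the couplings switched on leave $d\le2$, every trajectory is disordered.*

The proof uses two lemmas. Write $\Phi(S)=\tanh(\sqrt2S)/\sqrt2$.

**Lemma 1.** *If strings with transmissivities $\tau_i$ and sum $S=\sum_i\tau_i$ are put in parallel, the result satisfies*

$$\Phi(S)\le t\le S,\qquad c(2)\le\tfrac12S\,(S+\max_i\tau_i).\tag{7}$$

*Proof.* Combine two sequences $e,h$, with $e(1)=\tau$ and $h(1)=\gamma$. Put $X=\sum_{k\ge1}e(k)h(k)\ge\tau\gamma$. Then

$$t=\frac{N}{1+2X},\qquad N=\sum_{k\ge1}\big[e(k)h(k-1)+e(k-1)h(k)\big].$$

By (P1), $(\tau^{-1}+\gamma^{-1})X\le N\le(\tau+\gamma)(1+X)$. Therefore

$$\frac{\tau+\gamma}{1+2\tau\gamma}\le t\le\tau+\gamma.\tag{8}$$

The left side is the addition law of $\Phi$, and it increases in both arguments on $[0,1/\sqrt2]$. If either argument is larger, (P3) gives $t>1/\sqrt2$. Induction proves the first two bounds.

The numerator of $c(2)$ is $\tau\gamma+\sum_{k\ge0}[e(k+2)h(k)+e(k)h(k+2)]$. So (P1) gives $c(2)\le\tau\gamma+e(2)+h(2)$. By induction, $c(2)\le\sum_{i\le j}\tau_i\tau_j$, which implies the last bound. ∎

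For two sequences, let $\delta_1=|\tilde c(1)-c(1)|$ and $\delta_2=\sum_{s\ge2}|\tilde c(s)-c(s)|$.

**Lemma 2.** *Change a graph by replacing bonds one at a time, each replacement having size at most $(\delta_1,\delta_2)$. Suppose $S\le\sigma\le1/2$ throughout. For $j=1,2$, let $\kappa_j$ bound the sum, over replacements, of the product of $c(j)$ over the other bonds of the affected string. Then*

$$\delta_1'\le\kappa_1\delta_1+\sigma\kappa_2\delta_2,\qquad\delta_2'\le B\kappa_1\delta_1+A\kappa_2\delta_2,\tag{9}$$

$$A=\frac{1+\sigma+2\sigma^4}{1-\sigma},\qquad B=\frac{\sigma+3\sigma^3}{1-\sigma}.$$

*Proof.* Let one string change from $e$ to $\tilde e$, and let $h$ describe the other strings in parallel. The resulting sequence changes from $c$ to $\tilde c$, where

$$\tilde c(s)-c(s)=\frac1{\tilde Z}\sum_{k\ge1}W(s,k)\,[\tilde e(k)-e(k)],\qquad W(s,k)=h(s-k)+h(s+k)-2c(s)h(k),\tag{10}$$

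and $\tilde Z=\sum_{k\in\mathbb Z}\tilde e(k)h(k)\ge1$. By (8), $h(1)\le c(1)\le\sigma$. Using (P1),

$$1-2\sigma^2\le W(1,1)\le1,\qquad0\le W(1,k)\le\sigma\quad(k\ge2).\tag{11}$$

Next bound each of the three terms of $W$ by a geometric series. This gives $\sum_{s\ge2}|W(s,k)|\le B$ for $k=1$, and $\le A$ for $k\ge2$. Finally, $\tilde e(k)-e(k)$ is the change in the bond times the product of $c(k)$ over the rest of its string, and $c(k)\le c(2)$ for $k\ge2$. Summing over replacements gives (9). ∎

Lemma 2 and the upper bounds in (7) use only (P1), so they also hold for limits of our sequences. The constants needed below are collected in Table I.

**Table I.** Constants in the proof of Theorem 2. The first column holds for all $n\ge4$.

| Step | Quantity | $L_{d_1d_2}$ | $F_3$ |
|---|---|---|---|
| 1, 2 | $\alpha,\ \rho,\ R$ | $1.051,\ 3/4,\ 1.25$ | $1.1,\ 1/2,\ 1.23$ |
| 3 | $\sigma,\ \kappa_1,\ \kappa_2$ | $0.33,\ 0.87,\ 0.22$ | $0.43,\ 0.925,\ 0.061$ |
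| 4 | $\sigma,\ \kappa_1,\ \kappa_2$ | $0.277,\ 2.104,\ 0.39$ | $0.386,\ 3.31,\ 0.19$ |
| 4 | $\Lambda,\ \beta_1,\ \beta_2,\ \beta_3$ | $1.62,\ 0.11,\ 1,\ 0.70$ | $2,\ 0.08,\ 3.1,\ 0.45$ |
| 4 | $\mu$ | $4$ | $8$ |

*Step 1: the sinks.* Since $t'_{\max}\le nt_{\max}^b$, the condition $t_{\max}<t_-$ implies disorder. We show that $t_{\min}>t_+$ implies order. Let

$$\Psi(t)=\frac{\Phi^{-1}(t)}t=\sum_{j\ge0}\frac{(2t^2)^j}{2j+1}.$$

Then $\Psi(t_+)\le\alpha<nt_+^{b-1}$ and $\Psi(0.6)<1.5<n\,(0.6)^{b-1}$. Since $\Psi(t)/t^{b-1}$ is convex, $\Phi(nt^b)>t$ on all of $[t_+,0.6]$. By (7), $t_{\min}$ eventually reaches $0.6$ and never falls below it again.

Consider now the stiffness $Y=-V''(0)$, which adds in parallel. By (P2), $\omega(\theta)=-V'(\theta)/\sin\theta\ge Y$. For two weights $f,\tilde f$ in series, take averages with weight $f\tilde f$. Integrating by parts twice,

$$Y_{\rm series}=\langle\omega\tilde\omega\sin^2\theta\rangle\ge\frac{Y\tilde Y}{Y+\tilde Y}\langle(\omega+\tilde\omega)\sin^2\theta\rangle=\frac{Y\tilde Y}{Y+\tilde Y}\langle\cos\theta\rangle.$$

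By (P3), the last average is at least $0.6$ when one of the two weights belongs to a single bond. Each iteration therefore multiplies $Y_{\min}$ by at least $4(0.3)=1.2$ for $b=2$. For $b=3$ the factor is at least $9(0.6)(0.3/1.3)>1.2$. So $Y\to\infty$. Since $V-Y\cos\theta$ is nondecreasing in $\cos\theta$, we get $t\ge I_1(Y)/I_0(Y)\to1$.

Both phases are thus open. A critical trajectory has $t_{\min}\le t_+$ and $t_{\max}\ge t_-$ at every step.

*Step 2: a window for critical trajectories.* Let $r=t_{\max}/t_{\min}$. We claim that

$$S_{\max}/S_{\min}\le1+\rho\,(r-1).$$

On $L_{d_1d_2}$ with $t_1\ge t_2$, (3) gives the coefficient

$$\frac{n_{11}t_1+n_{22}t_2}{n_{21}t_1+n_{22}t_2}\le\frac{n_{11}+n_{22}}n\le\frac34,$$

and the case $t_2\ge t_1$ is symmetric. On $F_3$ with $x\ge z\ge y$, (4) gives a coefficient at most $(x^2+2z^2)/[2(x+z)^2]\le1/2$.

On a critical trajectory, $\Phi(S_{\min})\le t'_{\min}\le t_+$. Hence $S_{\min}\le\alpha t'_{\min}\le\alpha t_+$, and

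$$r'\le\alpha\,[1+\rho(r-1)].$$

This recursion is a contraction with fixed point below $R$. At all late steps, therefore, $r\le R$ and

$$S_{\max}\le\alpha t_+[1+\rho(R-1)]\le\sigma,$$

where $\sigma=1.32/n\le0.33$ on $L_{d_1d_2}$ and $\sigma=0.43$ on $F_3$. By (7), at late steps we also have $t_u\le\sigma$ and $c_u(2)\le\sigma(\sigma+\sigma^b)/2$.

*Step 3: anisotropy dies out.* Let $\delta_1,\delta_2$ be the largest differences between bond types at a given step.

On $L_{d_1d_2}$, the graph $G_2$ becomes $G_1$ through $n_{22}$ replacements $22\to12$ and $n_{11}$ replacements $12\to11$. The intermediate sums lie between $S_2$ and $S_1$. From $\alpha t_+\ge S_{\min}\ge nt_{\min}^2(1+r)/2$ we get $(nt_{\min})^2(1+r)\le2.22$. Therefore

$$n_{11}t_1+n_{22}t_2\le\frac{2r+1}4\sqrt{\frac{2.22}{1+r}}\le0.87=\kappa_1.$$

There are at most $3n/4$ replacements, so $\kappa_2=0.22$ suffices.

On $F_3$ with $t_x\ge t_y$, the graph $G_y$ becomes $G_x$ through $yxx\to xyy$, then $yyy\to xyy$, $yxx\to xxx$, and twice $yzz\to xzz$. The first replacement lowers the sum and the others raise it, so it never exceeds $S_{\max}$. Here $5\sigma^2\le\kappa_1$ and $5(0.11)^2\le\kappa_2$.

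By Lemma 2, one iteration multiplies $(\delta_1,\delta_2)$ by at most

$$\begin{pmatrix}0.87&0.08\\0.57&0.45\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0.925&0.03\\1.09&0.17\end{pmatrix}.\tag{12}$$

Both matrices have spectral radius below one, since $0.13\times0.55>0.08\times0.57$ and $0.075\times0.83>0.03\times1.09$. The anisotropy decays geometrically.

*Step 4: uniqueness of the limit.* Because $c(s)\le\sigma^{|s|}$, a critical trajectory is precompact in $\ell^1$. Each limit point lies on a two-sided trajectory of limit points. By Steps 1 and 3, this trajectory is isotropic and has $t\in[t_-,t_+]$ at every step.

Compare two such trajectories by replacing all $nb$ bonds. We may take $\sigma=nt_+^b$ and $\kappa_1=nb\,t_+^{b-1}$. By (7), we may also take $\kappa_2=nb\,[(1+1/n)\sigma^2/2]^{b-1}$. Table I bounds these values.

In (10) with $s=1$, the $k=1$ contributions now all have the same sign. Also $nt_-^{b-1}=1$ and $\tilde Z\le(1+\sigma^2/n)/(1-\sigma^2/n)$. By (11), these contributions total at least

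$$b\,(1-2\sigma^2)\,\frac{1-\sigma^2/n}{1+\sigma^2/n}\,\delta_1\ge\Lambda\delta_1.$$

Together with (9), this gives

$$\delta_1'\ge\Lambda\delta_1-\beta_1\delta_2,\qquad\delta_2'\le\beta_2\delta_1+\beta_3\delta_2,\qquad\text{where}\quad\beta_3+\beta_2/\mu<1<\Lambda-\mu\beta_1.\tag{13}$$

If $\delta_2\le\mu\delta_1$ with $\delta_1>0$ at some step, this inequality persists and $\delta_1$ grows without bound, which is impossible. So $\mu\delta_1\le\delta_2$ at every step. Then $\delta_2$ contracts uniformly from the infinite past, and $\delta_1=\delta_2=0$.

All such trajectories, including time shifts of one another, therefore coincide. They consist of one fixed point $c^*$. It exists because every ray of cosine weights meets both open phases and so contains a critical point.

A Villain weight is entire and has simple complex zeros, by the triple product. A fixed Villain weight would be the $n$th power of an entire function, which is a contradiction. This proves part 1.

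*Step 5: the linearization.* The recursion is analytic near $c^*$, since products and convolutions are bounded bilinear maps on $\ell^1$. Its derivative has the kernel (10) and obeys the same estimates. On the quotient by isotropic directions, (12) gives spectral radius below one.

On isotropic directions, separate $c(1)$ from the higher harmonics. The derivative has a scalar block $a\ge\Lambda$, and blocks $D_{12},D_{21},D_{22}$ of norms at most $\beta_1,\beta_2,\beta_3$. A number $\zeta$ with $|\zeta|\ge1$ is in the spectrum exactly when

$$\zeta-a=D_{12}(\zeta-D_{22})^{-1}D_{21}.$$

By (13), the right side has modulus at most $\beta_1\beta_2/(1-\beta_3)<\Lambda-1$. Rouché's theorem gives one simple root outside the unit circle and none on it. The root is real and positive, which proves part 2.

*Step 6: rays.* After $m$ iterations, $c_u(s)=\langle\cos s(\theta_i-\theta_j)\rangle$ for the two ends $i,j$ of the $m$th-generation graph. By Ginibre's inequality [15], such correlations are nondecreasing in all nonnegative cosine couplings.

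The derivative of $t_u$ along a ray is strictly positive. Indeed, Ginibre's expansion writes it as a sum of squares with positive coefficients. For a path of $L$ bonds from $i$ to $j$, one of the squared integrals is

$$\Big\langle\sin(\phi_1+\dots+\phi_L)\,\sin\phi_1\cos\phi_2\cdots\cos\phi_L\Big\rangle_{\rm uniform}=2^{-L}\neq0.$$

For two points on a ray, all differences in (10) thus have one sign. By (11), while both trajectories are near $c^*$,

$$\min_u\delta t_u'\ge\tfrac32\min_u\delta t_u>0.\tag{14}$$

They cannot both converge to $c^*$, which proves part 3.

*Step 7: $d\le2$.* For isotropic systems this conclusion is due to Ito [11]. Let $\kappa=\max_{u,\theta}(-V_u'')$, so that each $V_u$ has oscillation at most $\pi^2\kappa/2$. Distribute a change of the end angle equally over the $b$ bonds of a string. Dropping a variance term gives

$$-V''_{\rm string}\le b^{-2}\sum_{i=1}^b\langle-V_i''\rangle.$$

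Each bond angle has density at least $e^{-\pi^2\kappa}$ relative to the uniform one. The function $\kappa+V_i''$ is nonnegative with uniform mean $\kappa$, so $\langle-V_i''\rangle\le\kappa(1-e^{-\pi^2\kappa})$. With $n\le b$ strings, $\kappa'\le\kappa(1-e^{-\pi^2\kappa})$, and $\kappa\to0$. ∎

## V. Anisotropic Percolation

Let bonds of type $u$ be open independently with probability $p_u$. Opening probabilities multiply in series, and closing probabilities multiply in parallel. With $t=p$ and $K=-\ln(1-p)$, this is Eq. (5) at $q=1$.

Theorem 1 therefore applies on every balanced lattice with $n\ge2$. The end-to-end connection probabilities tend to $0$ below the critical surface and to $1$ above it. On the surface, whatever the anisotropy, they all tend to the unique root in $(0,1)$ of

$$p=1-(1-p^b)^n.$$

For graphs made of parallel strings, this and Theorem 3 extend the one-parameter threshold and correlation-length results of Ref. [9] to entire critical surfaces.

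## VI. Universality and Crossover

In all three models, $t_{\max}^b\le t'_{\max}\le nt_{\max}^b$. Hence

$$\xi^{-1}=-\lim_{m\to\infty}b^{-m}\ln t_{\max}^{(m)}$$

exists. It satisfies $\xi=b\xi'$ and $\ln(t_-/t_{\max})\le\xi^{-1}\le\ln(1/t_{\max})$.

**Theorem 3.** *Take any critical point in Theorem 1, or any critical point with cosine weights in Theorem 2. Multiply its couplings by $1-\delta$. As $\delta\downarrow0$,*

$$\xi\asymp\delta^{-\nu},\qquad\nu=\ln b/\ln\lambda_T.$$

*Proof.* Fix a small $\eta$, and a step after which the critical trajectory stays within $\eta$ of the fixed point. By hyperbolicity, its distance $e_m$ from that point decays geometrically. Let $\Delta_m$ be its difference from the perturbed trajectory. At the fixed step, $\|\Delta\|\asymp\delta$ and every $\delta t_u\asymp\delta$.

While $\|\Delta_m\|\le\eta$, the difference follows the linearization with relative error $O(e_m+\|\Delta_m\|)$. Use a norm in which the stable part of the linearization contracts. As long as the stable component dominates, $\|\Delta_m\|$ decreases. But $\min_u\delta t_u$ grows geometrically, by (14) or its analogue in Theorem 1. So the unstable component dominates after a bounded number of steps, and continues to do so.

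That component is multiplied by $\lambda_T[1+O(e_m+\|\Delta_m\|)]$ at each step, with summable errors. Thus $\|\Delta_m\|$ reaches $\eta$ at a step $M$ with $\lambda_T^M\delta\asymp1$.

It remains to show that $\xi\asymp1$ at step $M$. The lower bound holds because $t_{\max}$ is near $t^*$. For the upper bound, suppose that the number of further steps needed to reach $t_{\max}<t_-/2$ is unbounded as $\delta\to0$. Shift time by $M$ and take a subsequential limit.

The limit is a two-sided trajectory, different from the fixed point. It has $t_{\max}\ge t_-$ always, and $t_u\le t^*$ by monotonicity. Its past stays near the fixed point, where anisotropy contracts, so it is isotropic. This contradicts Step 4 for XY magnets, and the isotropic flow of Theorem 1 otherwise. Hence $\xi\asymp b^M\asymp\delta^{-\nu}$. ∎

**Theorem 4.** *The critical curve of $L_{d_1d_2}$ has the following behavior.*

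*(a) Let $d_1=1$ and $d_2\ge2$. For XY magnets and for $0<q\le2$, we have $t_2\asymp(1-t_1)^{d_2-1}$ as $t_1\to1$.*

*(b) Let $d_1\ge2$ and $0<q\le2$. Let $K^*,t^*,\lambda$ be the fixed point and thermal eigenvalue at $K_2=0$. Put $\lambda_\perp=n_{21}t^*$ and $\varphi=\ln\lambda_\perp/\ln\lambda$. As $K_2\to0$,*

$$K^*-K_1\asymp\begin{cases}K_2^{1/\varphi},&\varphi>1,\\K_2\ln(1/K_2),&\varphi=1,\\K_2,&\varphi<1.\end{cases}$$

*(c) For XY magnets with $d_1=2$, the critical curve has no end point on the axis $J_2=0$.*

*Proof.* (a) Put $x=1-t_1$ and $y=t_2$. The mixed strings of $G_1$ multiply its weight by $1+O(y)$, so $x'=(1-t_1^2)[1+O(y)]$. Using (7), or the expansion of $g$, for $y'$, we obtain

$$x'=2x\,[1+O(x+y)],\qquad y'=2^{d_2-1}y\,[1+O(x+y)].$$

Fix a small $\eta$. Points with $x\ge\eta$ and sufficiently small $y$ are disordered. Indeed, $t_u'\le S_u(t)$, by (7) or the convexity of $g$. Iterating $S$ carries that segment of the axis, and so a neighborhood of it, to the origin.

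Points with $y\ge\eta$ and sufficiently small $x$ are ordered. Indeed, $t_1'\ge t_1^2$ and $t_2'\ge\psi(t_1t_2)$, where $\psi(\tau)$ is $\Phi(2\tau)$ or $g^{-1}(2g(\tau))$. At $t_1=1$, a bounded number of iterations of $\psi$ passes the ordering threshold. By continuity the same holds for small $x$. Both criteria are uniform over $\mathcal P$.

A critical trajectory therefore leaves the box $x,y<\eta$ at a step $M$ where $x\asymp y\asymp1$. The errors are summable, so initially $x\asymp2^{-M}$ and $y\asymp2^{-(d_2-1)M}$.

(b) Convexity gives $g(t^*)=n_{11}g(t^{*2})<n_{11}t^*g(t^*)$. Since $n_{21}\ge n_{11}$, we have $\lambda_\perp>1$. With $x=K^*-K_1$ and $y=K_2$,

$$x'=\lambda x-n_{12}t^*y+O(x^2+y^2),\qquad y'=\lambda_\perp y\,[1+O(|x|+y)].$$

Points with $x\le0<y$ are ordered by Theorem 1, because $K_1$ stays at least $K^*$, which exceeds the $d$-dimensional fixed coupling. Points with $y=0<x$ are disordered. Both phases are open, so a critical trajectory has $x>0$ and again leaves a small box with $x\asymp y\asymp1$.

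Read backward, the first recursion is

$$\lambda x\,[1+O(x)]=x'+n_{12}t^*y\,[1+O(y)].$$

All its terms are positive. Both variables decay geometrically backward in time, so the errors are summable. Initially, then,

$$y\asymp\lambda_\perp^{-M},\qquad x\asymp\lambda^{-M}+\sum_{m<M}\lambda^{-m}\lambda_\perp^{\,m-M}.$$

This gives the three cases.

(c) By Step 7, every point $(J_1,0)$ is disordered, and the disordered phase is open. ∎

For the uniaxial $d=3$ lattice, part (a) gives

$$K_{xy}\asymp e^{-K_z},\qquad J_{xy}\asymp1/J_z,\qquad p_{xy}\asymp1-p_z,$$

in the normalization of Sec. III. These are the laws expected for weakly coupled chains.

For weakly coupled planes, $\lambda_\perp=3t^*$, with $t^*$ and $\lambda$ given by (6). Percolation has $t^*=(\sqrt5-1)/2$ and $\varphi\approx1.46$. The Ising magnet has $t^{*3}+t^{*2}+t^*=1$ and $\varphi\approx0.94$, so its critical coupling shifts linearly with $K_z$. The hierarchical model therefore does not reproduce the value $\varphi=7/4$ expected on the cubic lattice [16]. Finally, part (c) shows that the onset of effective algebraic order found in Ref. [1] is not an end point of the exact XY phase boundary on this lattice.
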